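\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,textcomp}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\No}{\textnumero\,}

\title{K-stability of Fano 3-folds without fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abban, Cheltsov, Kishimoto and Mangolte proved that, outside eight deformation families, a smooth Fano 3-fold is K-polystable as soon as a finite abelian group acts on it without fixed points. We give a simpler proof. Its main step is one argument for all divisorially stable Fano 3-folds, which replaces the separate treatment of 63 families.
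\end{abstract}

\maketitle

\section{Introduction}

A smooth Fano variety carries a K\"ahler--Einstein metric exactly when it is K-polystable. Smooth Fano 3-folds form 105 deformation families, and it is known in which of them the general member is K-polystable \cite{Book}. The remaining members have mostly been studied one family at a time.

Abban, Cheltsov, Kishimoto and Mangolte found a criterion that cuts across the families. As in \cite{CTZ}, we say that $X$ satisfies Condition~$\mathbf{(A)}$ if each finite abelian subgroup of $\operatorname{Aut}(X)$ has a fixed point in $X$. After proving an arithmetic analogue in \cite{ACKM1}, they showed in \cite{ACKM2} that failure of Condition~$\mathbf{(A)}$ almost always forces K-polystability. The sequel \cite{ACKM3} determines the families in which the condition can fail. The proof in \cite{ACKM2}, which is the only one we know, quotes the K-polystability of all smooth members of 53 families and then goes through the other 52. The purpose of this paper is to remove most of that input.

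\subsection{Main Result}

We use the Mori--Mukai numbering of the families.

\begin{maintheorem}[{\cite{ACKM2}}]
Let $X$ be a smooth Fano 3-fold that does not satisfy Condition~$\mathbf{(A)}$. Then $X$ is K-polystable unless it is one of the following:
\begin{enumerate}
\item $\PP^1\times\FF_1$ (Family \No 3.28);
\item the product of $\PP^1$ and the del Pezzo surface of degree $7$ (\No 4.10);
\item a smooth quadric blown up along a quartic elliptic curve (\No 2.23);
\item the cone over $\PP^1\times\PP^1\subset\PP^3$ blown up at its vertex (\No 3.31);
\item $(\PP^1)^3$ blown up along a smooth curve of degree $(0,1,1)$ (\No 4.8);
\item $\PP^3$ blown up along a line (\No 2.33);
\item $\PP^3$ blown up at two points and then along the strict transform of the line joining them (\No 4.12);
\item the 3-fold in (7) blown up along the preimage of a line disjoint from the first one (\No 5.2).
\end{enumerate}
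All members of these families are K-unstable, and each family has a member that does not satisfy Condition~$\mathbf{(A)}$.
\end{maintheorem}

In particular, strictly K-semistable smooth Fano 3-folds satisfy Condition~$\mathbf{(A)}$.

Recall from \cite{Fujita} that $X$ is \emph{divisorially stable} if $S_X(S)<1$ for every prime divisor $S\subset X$; the notation is explained in Section~\ref{section:preliminaries}. Our contribution is a direct proof of the following statement.

\begin{theorem}
\label{theorem:uniform}
A divisorially stable smooth Fano 3-fold that does not satisfy Condition~$\mathbf{(A)}$ is K-polystable.
\end{theorem}

\subsection{Plan of the proof}

Like \cite{ACKM2}, we use Fujita's computation of divisorial stability.

\begin{theorem}[{\cite[Theorem~10.1]{Fujita}}]
\label{theorem:Fujita}
The smooth Fano 3-folds that are not divisorially stable are the members of the following families:
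\begin{enumerate}[\rm(i)]
\item the $8$ families in the Main Theorem;
\item the $19$ families \No 2.26, 2.28, 2.30, 2.31, 2.35, 2.36, 3.14, 3.16, 3.18, 3.21, 3.22, 3.23, 3.24, 3.26, 3.29, 3.30, 4.5, 4.9, 4.11;
\item the $15$ families \No 1.17, 2.34, 3.9, 3.19, 3.25, 3.27, 4.2, 4.4, 4.7, 5.3, 6.1, 7.1, 8.1, 9.1, 10.1.
\end{enumerate}
Every 3-fold in {\rm(i)} contains a prime divisor $S$ with $S_X(S)>1$, so it is K-unstable.
\end{theorem}

The 3-folds in (iii) are K-polystable \cite{Book}; ten of these families consist of products or toric varieties. In Section~\ref{section:points} we check that the 3-folds in (ii) satisfy Condition~$\mathbf{(A)}$, and in Section~\ref{section:examples} we give actions without fixed points for (i). Thus the Main Theorem follows from Theorem~\ref{theorem:uniform}.

We prove Theorem~\ref{theorem:uniform} in Section~\ref{section:main}. Suppose that a finite abelian group $A$ fixes no point of $X$, and that $X$ is not K-polystable. As in \cite{ACKM2}, we start from an $A$-invariant divisor over $X$ that computes $\delta(X)$. Its center is a curve $Z$. There are then three steps.
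\begin{enumerate}
\item Vanishing and connectedness show that $Z\simeq\PP^1$ and $-K_X\cdot Z\leqslant 4$.
\item The bundle $\OO_Z(-1)$ cannot be linearized, so it cannot be a quotient of two invariant multiplier ideals. This bounds the singularities of invariant divisors along $Z$, and it excludes $-K_X\cdot Z=4$.
\item We are left with $-K_X\cdot Z=2$. Either $Z$ lies on a surface that is exceptional or vertical for a fibration, and we estimate $\delta(X)$ using such a surface, or the deformations of $Z$ give a contradiction.
\end{enumerate}
This argument covers 38 of the 53 families quoted in \cite{ACKM2}, and all 25 families with K-polystable general member that are analyzed there. It uses no K-polystability result for any of them, or for del Pezzo surfaces. Besides Theorem~\ref{theorem:conic} below, it needs the classification only to name the Fano 3-folds of degree $54$ or $64$ and the Fano $\PP^1$-bundles over $\PP^1\times\PP^1$.

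Several ideas are borrowed. Bases compatible with two filtrations, and Lemma~\ref{lemma:AZ}, are due to Abban and Zhuang \cite{AZ}. Lemma~\ref{lemma:two-points} adapts the connectedness argument of \cite[\S 3]{Zhuang}. Degree bounds for destabilizing curves appear in \cite[Theorem~1.52]{Book} and, for hypersurfaces, in \cite{LiuXu}. Nadel vanishing is combined with the parity of $-K_X\cdot Z$ in the treatment of Family \No 1.9 in \cite{ACKM2}. Sections~\ref{section:points} and~\ref{section:examples} are condensed versions of the corresponding parts of \cite{ACKM2}.

We work over $\mathbb{C}$. Throughout, $X$ is a smooth Fano 3-fold, $L=-K_X$ and $V=L^3$. A \emph{surface} in $X$ is a prime divisor.

\section{Preliminary results}
\label{section:preliminaries}

We begin with two standard facts about fixed points.

\begin{lemma}
\label{lemma:fixed}
Let $A$ be a finite abelian group.
\begin{enumerate}
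\item If $A$ acts on $\PP^n$ and $\OO(m)$ is $A$-linearized for some $m$ coprime to $n+1$, then $A$ fixes a point.
\item If $A$ fixes a point of a smooth variety, then it fixes a point of its blowup along any smooth invariant subvariety.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the canonical bundle is linearized, hence so is $\OO(1)$. Now use that every representation of $A$ has an invariant line. For (2), apply the same fact to the normal space at a fixed point of the center.
\end{proof}

We use the following consequences of Mori's theory \cite{Mori}. The cone $\overline{\mathrm{NE}}(X)$ is polyhedral, and nef divisors on $X$ are semiample. A birational extremal contraction of $X$ contracts a surface $S$ in one of two ways:
\begin{itemize}
\item $S$ is a $\PP^1$-bundle over a smooth curve, and its fibers $f$ are contracted, with $L\cdot f=1$ and $S\cdot f=-1$;
\item $S$ is contracted to a point, and it is either $\PP^2$ or a quadric surface with $L|_S\sim-S|_S\sim\OO_S(1)$.
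\end{itemize}
We call these surfaces \emph{exceptional}. Every other surface is nef, and so is every mobile linear system. Hence every big divisor on $X$ has a Zariski decomposition whose positive part is nef and whose negative part is supported on exceptional surfaces.

\begin{theorem}[{\cite[Theorem~4.1]{AW}, \cite[\S 4]{MM86}}]
\label{theorem:conic}
Let $X\to B$ be a contraction all of whose fibers are curves. Then $B$ is smooth and $X\to B$ is a conic bundle. Moreover, either $X\simeq\PP^1\times B$, or $B$ is one of $\PP^2$, $\PP^1\times\PP^1$, $\FF_1$.
\end{theorem}

Let $G$ be a prime divisor over $X$ or a nonzero effective $\QQ$-divisor on $X$. Set
$$
S_X(G)=\frac{1}{V}\int_0^\infty\vol(L-uG)\,du,\qquad T(G)=\sup\big\{u\ \big|\ \vol(L-uG)>0\big\}.
$$
Then $\delta(X)=\inf A_X(G)/S_X(G)$, where $G$ runs through the prime divisors over $X$ and $A_X(G)$ is the log discrepancy.

\begin{theorem}
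\label{theorem:minimizer}
If $X$ is not K-polystable and $A\subset\operatorname{Aut}(X)$ is finite, then there is an $A$-invariant prime divisor $\bF$ over $X$ with $A_X(\bF)/S_X(\bF)=\delta(X)\leqslant 1$.
\end{theorem}

For $\delta(X)=1$ this is \cite[Corollary~4.14]{Zhuang}. For $\delta(X)<1$ it follows from \cite[Theorem~1.2]{LXZ} and \cite{BHLLX}; see the postscript to the introduction of \cite{Zhuang}.

A basis $s_1,\ldots,s_N$ of $H^0(X,mL)$ gives a \emph{basis type divisor} $D_m=\frac{1}{mN}\sum\{s_i=0\}\sim_\QQ L$. By \cite{BJ}, if $\delta'<\delta(X)$ and $m\gg0$, then all pairs $(X,\delta'D_m)$ are klt. If the bases are compatible with the filtration by order of vanishing along $G$, then the average order of the $s_i$ along $G$, divided by $m$, tends to $S_X(G)$. Any two filtrations have a common compatible basis \cite[Lemma~3.1]{AZ}.

We also use Okounkov bodies \cite{LM}. Take a flag consisting of a surface $G$, a curve and a point on a smooth model of $X$, all smooth at the point. The successive orders of vanishing give a valuation $\nu$ with values in $\mathbb{Z}^3$. The closure of the set of points $\nu(s)/m$, where $0\ne s\in H^0(X,mL)$, is a convex body $\Delta\subset\mathbb{R}^3_{\geqslant0}$ of volume $V/6$. A bar denotes the mean value over $\Delta$. The first coordinate has maximum $T(G)$ and mean $S_X(G)$ \cite{BJ}. We recall a classical fact:
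\begin{itemize}
\item[$(\diamondsuit)$] A nonconstant affine function $\varphi\geqslant0$ on a convex body in $\mathbb{R}^n$ has mean at least $\frac{1}{n+1}\max\varphi$. Equality holds only if the body is a cone with base in $\{\varphi=0\}$.
\end{itemize}

Let $Z\subset X$ be a smooth curve, and let $S\supset Z$ be a surface that is smooth at the generic point of $Z$. Write an effective $\QQ$-divisor as $D=tS+D'$ with $S\not\subset\operatorname{Supp}D'$, and set $j=\ord_Z(D'|_S)$. If $j>0$, then $(X,S+D'/j)$ is log canonical at the generic point of $Z$ by inversion of adjunction. So for every prime divisor $G$ with center $Z$ we have
\begin{equation}
\label{equation:inversion}
\ord_G(D)\leqslant et+gj,\qquad\text{where } e=\ord_G(S)>0,\quad g=A_X(G)-e>0.
\end{equation}
This is a local statement, valid on any smooth 3-fold.

Let $\Sigma$ be the minimal resolution of the normalization of $S$. Then $(K_X+S)|_\Sigma\equiv K_\Sigma+\Theta$ with $\Theta$ effective. Let $\Delta_S$ be the Okounkov body of the flag $S\supset Z\ni p$ for a very general $p$, with coordinates $(t,j,k)$. For $0<t<T(S)$, let $L-tS=P(t)+N(t)$ be the Zariski decomposition, and set $n(t)=\ord_Z(N(t)|_S)$. By \cite[Theorems~4.26 and~6.4]{LM}, the slice of $\Delta_S$ at $t$ is given by
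\begin{equation}
\label{equation:slice}
j\geqslant n(t),\qquad 0\leqslant k\leqslant P(t,j)\cdot Z.
\end{equation}
Here $P(t)|_\Sigma-(j-n(t))Z$ is required to be pseudoeffective, and $P(t,j)$ is its positive part.

\begin{lemma}[{cf.\ \cite{AZ} and \cite[Lemma~9.7]{Fujita}}]
\label{lemma:AZ}
With the means taken over $\Delta_S$, we have $S_X(G)\leqslant e\bar t+g\bar j$. Suppose in addition that $Z$ is nef on $\Sigma$, that $n(t)=0$ for all $t$, and that $j\leqslant h(t)$ on $\Delta_S$ for an affine function $h$. Then $\bar j\leqslant h(\bar t)/2$.
\end{lemma}

\begin{proof}
For the first claim, apply \eqref{equation:inversion} to basis type divisors compatible with both $G$ and $\nu$, and pass to the limit. If $Z$ is nef, then $P(t,j)\cdot Z$ is nonincreasing in $j$. So the mean of $j$ on the slice at $t$ is at most $h(t)/2$.
\end{proof}

We finish with two elementary lemmas.

\begin{lemma}
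\label{lemma:convex}
Let $\Delta\subset\mathbb{R}^3$ be a convex body, let $\Delta'$ be its projection to a coordinate plane, and let $\ell$ be the length of the fibers of this projection. Suppose that $0\in\Delta'$, $\ell(0)\geqslant2$ and $\bar\ell\leqslant2$. Let $\varphi$ be a linear form on the plane with maximum $T>0$ on $\Delta'$. Then $\bar\varphi\leqslant\frac23T$. If equality holds, then $\ell=2$ everywhere, and $\Delta'$ is a triangle with vertex $0$ and opposite side on $\{\varphi=T\}$.
\end{lemma}

\begin{proof}
Write the points of $\Delta'$ as $ry$, where $0\leqslant r\leqslant1$ and $y$ is the far end of a ray from $0$. The area element is $r\,dr\,d\sigma(y)$ for a measure $\sigma$. Since $\ell$ is concave and $\ell(0)\geqslant2$, the function $(\ell-2)/r$ is nonincreasing on each ray. As $\int_0^1(r-\frac34)r^2dr=0$, this gives $\int_{\Delta'}(r-\frac34)(\ell-2)\leqslant0$. Using $\int_0^1(r-\frac23)r\,dr=0$, we obtain
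$$
\int_{\Delta'}\big(r-\tfrac23\big)\ell=\int_{\Delta'}\big(r-\tfrac23\big)(\ell-2)\leqslant\frac1{12}\int_{\Delta'}(\ell-2)
=\frac1{24}\int_{\Delta'}\ell(\ell-2)-\frac1{24}\int_{\Delta'}(\ell-2)^2\leqslant0,
$$
where the last step uses $\bar\ell\leqslant2$. Thus $\bar r\leqslant\frac23$. Since $\varphi\leqslant rT$, the inequality follows, and equality forces $\ell=2$ and $\varphi=rT$.
\end{proof}

\begin{lemma}
\label{lemma:ruled}
Let $Z$ be a smooth rational curve with $Z^2=0$ on a smooth projective surface $\Sigma$, so that $Z$ is a fiber of a ruling. Suppose that $-K_\Sigma-hZ$ is numerically equivalent to an effective $\QQ$-divisor $R$ for some $h>2$.
\begin{enumerate}
\item Every finite group that acts on $\Sigma$ and preserves $Z$ fixes a point of $Z$.
\item If $\Sigma$ is rational and all sections of the ruling have self-intersection at least $-1$, then $\Sigma\simeq\FF_1$.
\end{enumerate}
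\end{lemma}

\begin{proof}
Contract curves in fibers to get a $\PP^1$-bundle, with fiber $f$ and minimal section $\sigma$, where $\sigma^2=-n$. The image of $R$ has class $2\sigma+\beta f$ with $\beta\leqslant n+2-h<n$. Such a class is effective only if $n\geqslant1$, and then $\sigma$ has coefficient at least $2-\beta/n>1$ in it.

Since $R\cdot Z=2$, the strict transform of $\sigma$ is the only horizontal component of $R$ with coefficient greater than $1$. We can make $R$ invariant by averaging, so the point where this section meets $Z$ is fixed. This proves (1). In (2), every $\PP^1$-bundle obtained from $\Sigma$ must be $\FF_1$. If the ruling had a singular fiber, two of them would differ by an elementary transformation, which is impossible.
\end{proof}

\section{Smooth Fano 3-folds satisfying Condition~$\mathbf{(A)}$}
\label{section:points}

\begin{lemma}
Every member of the $19$ families in Theorem~\ref{theorem:Fujita}{\rm(ii)} satisfies Condition~$\mathbf{(A)}$.
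\end{lemma}

\begin{proof}
The extremal contractions of these 3-folds are listed in \cite{MM81} and \cite[\S III.3]{Matsuki}. Each contraction named below is the only one of its kind on $X$, so it is $\operatorname{Aut}(X)$-equivariant. In each case we apply Lemma~\ref{lemma:fixed}.

In Families \No 2.28, 2.30, 2.35 and 2.36, a plane is contracted to a point. Its normal bundle $\OO(-1)$ or $\OO(-2)$ is linearized, so the plane contains a fixed point.

In the next five families, $X$ is the blowup of a smooth rational curve that carries a linearized line bundle of odd degree.
\begin{itemize}
\item In \No 2.26 and 2.31, it is a twisted cubic or a line on a quadric, of anticanonical degree $9$ or $3$.
\item In \No 4.11, it is the $(-1)$-curve in a fiber of $\PP^1\times\FF_1\to\PP^1$, of anticanonical degree $1$.
\item In \No 3.21 and 3.24, it is a curve in $\PP^1\times\PP^2$ on which the pullback of $K_{\PP^2}$ has degree $-3$.
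\end{itemize}

The remaining 3-folds are blowups of the preceding ones. Families \No 3.14, 3.16, 3.23, 3.26, 3.29 and 3.30 come from \No 2.35. Families \No 3.18, 3.22, 4.5 and 4.9 come from \No 2.30, 2.36, 3.21 and 3.30, respectively.
\end{proof}

\section{K-polystable Fano 3-folds not satisfying Condition~$\mathbf{(A)}$}
\label{section:main}

In this section we prove Theorem~\ref{theorem:uniform}. Let $X$ be divisorially stable, and let $A\subset\operatorname{Aut}(X)$ be a finite abelian group without fixed points. \emph{Invariant} always means $A$-invariant. By Lemma~\ref{lemma:fixed}, a linearized line bundle has even degree on every invariant smooth rational curve in $X$, or in an equivariant blowup of $X$. We refer to this as \emph{parity}. It applies to $L$ and to every invariant divisor.

Suppose that $X$ is not K-polystable. Take $\bF$ from Theorem~\ref{theorem:minimizer}, and let $Z$ be its center. It is neither a surface nor a point, so it is an invariant curve. Set
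$$
\delta=\delta(X),\qquad a=A_X(\bF),\qquad b=\ord_\bF(\II_Z),\qquad T=T(\bF),\qquad d=L\cdot Z.
$$
Then $S_X(\bF)=a/\delta\geqslant a$.

\subsection{The degree of the center}

Since $A$ is abelian, for large $r$ there is an invariant divisor $H\in|rL|$ that does not contain $Z$. Choose a basis of each eigenspace of $A$ in $H^0(X,mL)$ that is compatible with both $\bF$ and $H$. We have $S_X(H)=\frac1{4r}$. So the resulting basis type divisor equals $\Gamma_m+s_mH$, where $s_m\to\frac1{4r}$ and $\Gamma_m$ is effective and invariant. Thus
\begin{equation}
\label{equation:Gamma}
\Gamma_m\sim_\QQ\lambda_mL,\qquad\lambda_m\to\tfrac34,\qquad\ord_\bF(\Gamma_m)\to a/\delta.
\end{equation}
For $\delta'$ slightly smaller than $\delta$ and $m\gg0$, the pair $(X,\delta'\Gamma_m)$ is klt and log Fano, and the log discrepancy of $\bF$ is as small as we like. By \cite[Corollaries~1.4.3 and~1.3.2]{BCHM}, we can extract $\bF$ on a Mori dream space, so the threshold $T$ is attained. Averaging over $A$, we get an invariant effective $\QQ$-divisor
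$$
D_T\sim_\QQ L\qquad\text{with}\qquad\ord_\bF(D_T)=T.
$$

\begin{lemma}
We have $Z\simeq\PP^1$. In particular, $d$ is even.
\end{lemma}

\begin{proof}
Fix $l$ such that $\II_Z(lL)$ is globally generated, and let $M$ be the divisor of a general section. For suitable $\delta'$ and $m$, the pair $(X,\delta'\Gamma_m+\frac1{8l}M)$ has non-klt locus $Z$, and minus its log canonical divisor is ample. Let $\mathcal{J}$ be its multiplier ideal. Nadel vanishing gives $H^1(\OO_X/\mathcal{J})=0$. Hence $H^1(\OO_Z)=0$.
\end{proof}

Let $Y\to X$ be the blowup of $Z$, with exceptional divisor $E$. For an effective $\QQ$-divisor $D$ on $X$, let $D_Y$ be its strict transform. For a curve $C\subset E$ that dominates $Z$, let $m_C(D)$ be the coefficient of $C$ in $D_Y|_E$. Then $\sum_C\deg(C/Z)\,m_C(D)=\mult_Z(D)$. If a prime divisor $G$ has center $C$ on $Y$ and $b_G=\ord_G(\II_Z)$, then \eqref{equation:inversion} applied to $E\subset Y$ gives $A_X(G)>2b_G$ and
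\begin{equation}
\label{equation:direction}
\ord_G(D)\leqslant b_G\mult_Z(D)+\big(A_X(G)-2b_G\big)m_C(D).
\end{equation}
If the center of $\bF$ on $Y$ is a curve of degree at least $2$ over $Z$, this gives $\ord_\bF(D)\leqslant\frac a2\mult_Z(D)$ for all $D$. Then $E$ also computes $\delta$, and we replace $\bF$ by $E$. So we may assume that
\begin{itemize}
\item either $\bF=E$, and $(a,b)=(2,1)$;
\item or the center of $\bF$ on $Y$ is an invariant section of $E\to Z$, and $a>2b$.
\end{itemize}

Realize $\bF$ as a smooth surface on a smooth model of $X$, taking the model $Y$ if $\bF=E$. For a general point $p\in Z$, let $f_p$ be a component of the fiber of $\bF\to Z$ over $p$. Let $\Delta_p$ be the Okounkov body of a flag $\bF\supset f_p\ni x$. We write its coordinates as $(t,k,j)$, so that $k$ again measures vanishing at $p$. The body contains $(0,0,0)$ and $(0,d,0)$, because sections of $mL|_Z$ extend to $X$ for $m\gg0$.

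\begin{lemma}
\label{lemma:two-points}
For general $p$, the mean of $k$ over $\Delta_p$ satisfies $\delta\bar k+(1-\delta)\frac d2\leqslant1$.
\end{lemma}

\begin{proof}
Let $u$ be a local equation of $\bF$, and let $z\in\OO_{X,p}$ restrict to a local parameter on $Z$. For rational $\eta>0$, let $v_p$ be the monomial valuation at the generic point of $f_p$ with $v_p(u)=1$ and $v_p(z)=\eta$. Its center on $X$ is $p$, and $A_X(v_p)=a+\eta$. If $\nu(s)=(t,k,j)$, then $v_p(s)\geqslant t$, and $v_p(s)=t+\eta k$ as soon as $\eta k\leqslant1$.

We claim that for each $\varepsilon>0$ and all sufficiently small $\eta$,
\begin{equation}
\label{equation:derivative}
S_X(v_p)\geqslant S_X(\bF)+\eta(\bar k-\varepsilon).
\end{equation}
Choose $m_0$ so large that the differences of the values of $\nu$ on $H^0(X,m_0L)$ generate $\mathbb{Z}^3$, and the convex hull $\Pi$ of these values divided by $m_0$ satisfies $\int_\Pi k\geqslant(\bar k-\varepsilon)\vol(\Delta_p)$. Pick a section for each value. For small $\eta$, the equality $v_p=t+\eta k$ holds for these finitely many sections, and hence for all their products. For $m$ divisible by $m_0$, form a basis of $H^0(X,mL)$ by picking a section for each value of $\nu$, using such a product whenever possible. By \cite{Khovanskii}, the products account for all lattice points of $m\Pi$, except some within a bounded distance of its boundary. Averaging $v_p$ over the basis and letting $m\to\infty$ gives \eqref{equation:derivative}.

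Suppose that the lemma fails at two general points $p$ and $q$. Fix $l\gg0$, and let $\mathcal{M}\subset|lL|$ consist of the divisors that contain the subscheme $\frac{ld}2(p+q)$ of $Z$. Its base locus is $\{p,q\}$. For small $\eta$, both $v=v_p$ and $v=v_q$ satisfy $v(\mathcal{M})\geqslant\eta ld/2$. By \eqref{equation:derivative}, they then satisfy
$$
\delta S_X(v)+\frac{1-\delta}{l}\,v(\mathcal{M})>a+\eta=A_X(v).
$$
Take $\delta'$ slightly smaller than $\delta$, a basis type divisor $D_m$ compatible with $v_p$ and $v_q$ for $m\gg0$, and a general $M\in\mathcal{M}$. Then the non-klt locus of $(X,\delta'D_m+\frac{1-\delta}lM)$ is $\{p,q\}$. Since $\delta'+1-\delta<1$, this contradicts the Koll\'ar--Shokurov connectedness theorem.
\end{proof}

\begin{corollary}
\label{corollary:degree}
One of the following holds:
\begin{enumerate}
\item $d=2$, $T\geqslant\frac32a$ and $T>a+b$;
\item $d=4$, $\delta=\bar k=1$, $T\geqslant2a$, and $\Delta_p$ is a cone with vertex $(0,4,0)$ and base in $\{k=0\}$.
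\end{enumerate}
\end{corollary}

\begin{proof}
By $(\diamondsuit)$ we have $\bar k\geqslant d/4$. So Lemma~\ref{lemma:two-points} gives $d\leqslant4$, and if $d=4$, then $\delta=\bar k=1$ and $\Delta_p$ is a cone as stated. In that case the mean of $t$ on the base is at most $\frac23T$, by $(\diamondsuit)$ applied to $T-t$. Hence $a=\bar t\leqslant\frac34\cdot\frac23T=\frac T2$.

If $d=2$, then $\bar k\leqslant1$. The fibers of the projection to the $(t,j)$-plane satisfy $\bar\ell\leqslant2\bar k\leqslant2$. Lemma~\ref{lemma:convex} gives $T\geqslant\frac32\bar t\geqslant\frac32a\geqslant a+b$. Suppose that $T=a+b$. Then $\bF=E$, $T=3$, and equality holds in Lemma~\ref{lemma:convex}. For $\bF=E$, the projection agrees near the origin with the cone $0\leqslant j\leqslant t$. So it is a triangle of area $\frac92$, and $V=54$. The Fano 3-folds of this degree are the quadric, which has no curves with $d=2$, and the members of \No 2.33 and 2.34, which are not divisorially stable.
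\end{proof}

\subsection{Parity and multiplier ideals}

Call an effective $\QQ$-divisor $D$ \emph{admissible} if it is invariant, $D\sim_\QQ\lambda L$ with $\lambda\leqslant1$, and every surface containing $Z$ has coefficient at most $1$ in $D$.

\begin{lemma}
\label{lemma:parity}
Suppose that $\ord_\bF(D)>a+b$ for an admissible divisor $D$. Then $\mult_Z(D)>3$. Moreover, the normal bundle $N_Z$ is $\OO^{\oplus2}$ if $d=2$, and $\OO(1)^{\oplus2}$ if $d=4$.
\end{lemma}

\begin{proof}
Let $\mu\colon W\to X$ be an equivariant log resolution of $D$ and $\II_Z$ on which $\bF$ is a divisor. Let $R$ be a small invariant effective $\mu$-exceptional $\QQ$-divisor with $-R$ relatively ample. Let $c$ be the least number such that
$$
\ord_G(c\mu^*D+R)=A_X(G)+b_G
$$
for some prime divisor $G\subset W$ with center $Z$. Fix such a $G$, and let $\mathbf{G}$ be the sum of the divisors in its orbit. If $R$ is small enough, the hypothesis on $\bF$ implies that $0<c<1$, that $M=\mu^*(L-cD)-R$ is ample, and that
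\begin{equation}
\label{equation:G}
\ord_G(D)>A_X(G)+b_G.
\end{equation}
After slightly decreasing the coefficients of $R$ outside $\mathbf{G}$, the equality defining $c$ holds only for the components of $\mathbf{G}$.

Consider the invariant ideal sheaves
$$
\mathcal{J}'=\mu_*\OO_W\big(K_W+\lceil M\rceil\big)\ \subset\ \mathcal{J}=\mu_*\OO_W\big(K_W+\lceil M\rceil+\mathbf{G}\big).
$$
Since $\lceil M\rceil+\mathbf{G}=\lceil M+\varepsilon\mathbf{G}\rceil$, neither has higher cohomology, by Kawamata--Viehweg vanishing. Surfaces through $Z$ have coefficient less than $1$ in $cD$. So at the generic point of $Z$ we have
$$
\mathcal{J}=\II_Z,\qquad\mathcal{J}'=\big\{\phi\in\II_Z\ \big|\ \ord_{G'}(\phi)>b_G\text{ for all components }G'\text{ of }\mathbf{G}\big\}.
$$
In particular, neither ideal has global sections, so all cohomology of $\mathcal{J}/\mathcal{J}'$ vanishes. This quotient embeds in the direct image of a line bundle on $\mathbf{G}$, so it is an $\OO_Z$-module. Therefore $\mathcal{J}/\mathcal{J}'\simeq\OO_Z(-1)^{\oplus r}$ with $r\in\{1,2\}$. It is linearized, so parity gives $r=2$.

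Thus $\mathcal{J}'=\II_Z^2$ at the generic point of $Z$, and $\mathcal{J}\to\II_Z/\II_Z^2$ induces an embedding $\OO_Z(-1)^{\oplus2}\subset N_Z^\vee$. We have $\deg N_Z=d-2$. The splitting $\OO(1)\oplus\OO(-1)$ is excluded by parity, since the subbundle $\OO(1)$ would be invariant. This proves the claim about $N_Z$.

Suppose that $\mult_Z(D)\leqslant3$. By the hypothesis and \eqref{equation:G}, neither $\bF$ nor $G$ is $E$. By \eqref{equation:direction}, their centers $C$ and $C'$ on $Y$ satisfy $m_C(D)>1$ and $m_{C'}(D)>1$. The curve $C$ is an invariant section. The curve $C'$ is not, for otherwise a local equation of a smooth surface through $Z$ with tangent direction $C'$ would lie in $\mathcal{J}'\setminus\II_Z^2$. So the orbit of $C'$ has degree at least $2$ over $Z$, and it does not contain $C$. Hence $\mult_Z(D)\geqslant m_C(D)+2m_{C'}(D)>3$, a contradiction.
\end{proof}

\begin{lemma}
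We have $d=2$.
\end{lemma}

\begin{proof}
Suppose that we are in case (2) of Corollary~\ref{corollary:degree}. We first show that $N_Z\simeq\OO(1)^{\oplus2}$.

Let $\bF=E$, and write $N_Z=\OO(n)\oplus\OO(2-n)$ with $n\leqslant1$. For small $t>0$, the divisor $L-tE$ is ample, so the maximum of $k$ on the slice of $\Delta_p$ at $t$ is $4-nt$. Since $\Delta_p$ is a cone with vertex $(0,4,0)$, we get $n=1$.

Let $\bF\ne E$. If $H$ is an ample $\QQ$-divisor, some multiple of $H$ has a section whose restriction to $Z$ vanishes only at $p$. Multiplying by its powers shows that the part of $\Delta_p$ where $k\geqslant u\,H\cdot Z$ has volume at least $\vol(L-uH)/6$. Hence $S_X(H)\,(H\cdot Z)\leqslant\bar k=1$. For $H=L+\varepsilon S$, where $S$ is any divisor, the left hand side is
$$
\frac14\Big(1-\varepsilon\frac{L^2\cdot S}{V}\Big)\big(4+\varepsilon\,S\cdot Z\big)+O(\varepsilon^2).
$$
As $\varepsilon$ can have either sign, $L^2\cdot S=\frac V4\,S\cdot Z$. If $S$ is effective, nonzero and invariant, parity now gives $L^2\cdot S\geqslant V/2$. Then $T(S)\leqslant2$, and $\vol(L-uS)\leqslant V(1-u/2)^3$ by the Khovanskii--Teissier inequality, so $S_X(S)\leqslant\frac12$.

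It follows that each component of $D_T$ has coefficient at most $2$ in $D_T$, and at most $\frac12+o(1)$ in $\Gamma_m$. Here we use that $\Gamma_m$ comes from a basis of eigenvectors. All other coefficients of $\Gamma_m$ are at most $1+o(1)$, because $\delta=1$. By \eqref{equation:Gamma}, the divisor
$$
D=(1-\varepsilon)\big(\Gamma_m+\tfrac14D_T\big)
$$
is admissible for $m\gg0$. The limit of $\ord_\bF(D)$ is at least $\frac32(1-\varepsilon)a$, which exceeds $a+b$ for small $\varepsilon>0$. So $N_Z\simeq\OO(1)^{\oplus2}$ by Lemma~\ref{lemma:parity}.

In both cases $E\simeq\PP^1\times\PP^1$ and $-E|_E\sim\sigma-f$, where $f$ is a fiber over $Z$ and $\sigma$ is the other ruling. Set $m=\mult_Z(D_T)$. The strict transform of $D_T$ cuts on $E$ an effective divisor of class $m\sigma+(4-m)f$, so $m\leqslant4$.

If $\bF=E$, then $T=4=2a$. By the equality case of $(\diamondsuit)$, the base of $\Delta_p$ is the triangle $0\leqslant j\leqslant t\leqslant4$. Then $V=64$, so $X\simeq\PP^3$, which is not divisorially stable.

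If $\bF\ne E$, its center is an invariant section $C\sim\sigma+nf$. By parity, $E\cdot C=1-n$ is even. Hence $n\geqslant1$ and $m_C(D_T)\leqslant\min\{m,4-m\}$. Now \eqref{equation:direction} gives $T<4b+2(a-2b)=2a$, a contradiction.
\end{proof}

\subsection{Centers of degree two}

We now have $\deg N_Z=0$. So if a surface $S\supset Z$ is smooth along $Z$, the self-intersection of $Z$ on $S$ is $-S\cdot Z$. We have $\bar t=S_X(S)<1$ on $\Delta_S$, while $S_X(\bF)\geqslant a$. By Lemma~\ref{lemma:AZ},
\begin{equation}
\label{equation:star}
\bar j>1\text{ on }\Delta_S\text{ for every surface }S\supset Z\text{ that is smooth at the generic point of }Z.
\end{equation}
Let $\pi\colon X\to B$ be the contraction of the smallest face of $\overline{\mathrm{NE}}(X)$ that contains the class of $Z$. It is $A$-equivariant, and every nef divisor that has degree $0$ on $Z$ is a pullback from $B$.

\begin{lemma}
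\label{lemma:base}
Suppose that $S\cdot Z\geqslant0$ for every surface $S$. Then $B$ is a point, or $B\simeq\PP^1$, or $\pi$ is a conic bundle over $\PP^2$, $\PP^1\times\PP^1$ or $\FF_1$ that has $Z$ as a smooth fiber.
\end{lemma}

\begin{proof}
Big divisors have positive degree on $Z$, so $\dim B\leqslant2$. Let $\dim B=2$, and suppose that $\pi$ maps a surface $G$ to a point. For a sufficiently ample $H$ on $B$, we can write $\pi^*H\sim P+N$, where $P$ is mobile and $N\geqslant G$ lies over that point. Then $P$ is nef and $P\cdot Z=0$. So $P$ is a pullback from $B$, and hence so is $N$, which is absurd. Thus Theorem~\ref{theorem:conic} applies. Products $\PP^1\times B$ are not divisorially stable, and $Z$ is a whole fiber because $d=2$.
\end{proof}

\begin{lemma}
\label{lemma:exceptional}
Every exceptional surface $S\supset Z$ satisfies $S\cdot Z>0$.
\end{lemma}

\begin{proof}
Suppose that $S\cdot Z\leqslant0$. Then $Z$ is nef on $S$, so all other surfaces have nonnegative degree on $Z$. In particular, if $S\cdot Z<0$, then $S$ is invariant.

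\emph{Step 1: $S\simeq\PP^1\times\PP^1$ and $S|_S\sim-Z$, where $Z$ is either a ruling or a curve of degree $(1,1)$.}
If $S$ is contracted to a point, it is invariant. It is not a quadric cone, whose vertex would be fixed. It is not $\PP^2$ by Lemma~\ref{lemma:fixed}, since $L|_S$ would be $\OO(1)$ or $\OO(2)$. So it is a smooth quadric, and $Z$ has degree $(1,1)$. Otherwise $S$ is ruled and $Z$ is not a fiber, so $S\simeq\FF_n$. As $Z$ is nef and $L\cdot Z=2$, either $n=0$ and $Z$ is as claimed, or $n=1$ and $Z^2=1$. The latter gives $S\cdot Z=-1$, against parity. The formula for $S|_S$ follows by adjunction.

\emph{Step 2: a second exceptional surface.}
Intersecting with a ruling $f$ such that $f\cdot Z=1$, we see that $j\leqslant(L-tS)\cdot f=1+t$ on $\Delta_S$. If $n(t)$ were identically zero, Lemma~\ref{lemma:AZ} would give $\bar j<1$, contrary to \eqref{equation:star}. So $Z$ lies on another exceptional surface $S'$. Since $S'\cdot Z\geqslant0$, we have $S'\simeq\FF_n$ with $n=S'\cdot Z$, and $Z$ is a section with $Z^2=-n$. By adjunction, $S'|_{S'}\sim-Z$.

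Let $C\ne Z$ be a component of $S\cap S'$. It is nef on $S'$, so $0\geqslant S\cdot C\geqslant Z\cdot C+C^2$, with the last two products taken on $S'$. This forces $n=0$ and $C\sim Z$. Hence $S|_{S'}\sim lZ$ for some $l\geqslant1$, and $S\cdot Z=-ln$. If $Z$ is a ruling of $S$, then $n=0$. If $Z$ has degree $(1,1)$, then $ln=2$ and $n=S'\cdot Z=2l$, so $l=1$. In both cases $M=S+S'$ is nef, and $M\cdot Z=0$.

If $l=1$, then $S\cap S'=Z$ and $M$ is numerically trivial on $S$ and $S'$. So $M$ is the support of a fiber of a morphism $X\to\PP^1$. We claim that then
\begin{equation}
\label{equation:third}
S''\cdot Z=0\quad\text{for every exceptional surface }S''\ne S,S'.
\end{equation}
Indeed, suppose that $S''$ meets $Z$. Then it dominates $\PP^1$, so it is ruled, of Picard rank $2$. The connected components of the fibers of $S''\to\PP^1$ are therefore irreducible, with self-intersection $0$. The one that meets $Z$ lies in both $S$ and $S'$, so it equals $Z$. This gives \eqref{equation:third}.

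\emph{Step 3: $Z$ does not have degree $(1,1)$.}
Otherwise \eqref{equation:third} shows that $S'$ is the only other exceptional surface that meets $S$. Then $N(t)|_S=n(t)Z$. Also, $L-tS$ has degree $1-t$ on the fibers of $S'$, so it is nef for $t\leqslant\min\{1,T(S)\}$. As $n(t)$ is not identically zero, $T(S)>1$. By \eqref{equation:slice}, the slices of $\Delta_S$ are given by $j\geqslant n(t)$ and $0\leqslant k\leqslant2(1+t-j)$. Thus $\bar k=1+\bar t-\bar j$. Since $(1,0,4)\in\Delta_S$, we have $\bar k\geqslant1$ by $(\diamondsuit)$. So $\bar j\leqslant\bar t<1$, contrary to \eqref{equation:star}.

\emph{Step 4: $Z$ is not a ruling.}
Otherwise Lemma~\ref{lemma:base} applies. If $B$ were a surface, $S$ and $S'$ would be the pullbacks of two negative curves, but $B$ has at most one. So $B\simeq\PP^1$, $M$ is the support of a fiber of $\pi$, and $l=1$. Take an extremal ray on which $M$ is positive.

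If the ray contracts a surface $S''$, then $S''\cdot Z=0$ by \eqref{equation:third}. So $S''$ meets $M$ along rulings numerically equivalent to $Z$. Hence $S''$ has degree $0$ on all curves in $S''$ contracted by $\pi$, and $S''+mM$ is nef for $m\gg0$.

Otherwise the ray gives a conic bundle $X\to B'$, finite on $S$, with $\rho(B')=\rho(X)-1\geqslant2$. Then $N^1(B')\simeq N^1(S)$, so some nef class on $B'$ restricts to the class of $Z$ on $S$.

Either way, we get a nef divisor on $X$ that has degree $0$ on $Z$ and is not a pullback from $B$. This is a contradiction.
\end{proof}

Thus the hypothesis of Lemma~\ref{lemma:base} holds. It remains to exclude each possibility for $B$.

\begin{lemma}
\label{lemma:fibration}
The base $B$ is not $\PP^1$, $\PP^1\times\PP^1$ or $\FF_1$.
\end{lemma}

\begin{proof}
Otherwise $Z$ lies on a component $S$ of a fiber of a fibration $X\to B\to\PP^1$, and $S\cdot Z=0$. By Lemma~\ref{lemma:exceptional}, the surface $S$ is nef. So it is the support of the whole fiber, and $S|_S\equiv0$.

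No exceptional surface $S'$ contains $Z$. Indeed, $Z$ would be the negative section of $S'\simeq\FF_n$ with $n>0$. The divisor $S|_{S'}$ has square $0$ and degree $0$ on $Z$, so it would be numerically trivial, and then $S'=S$. Hence $n(t)=0$ for all $t$.

On $\Sigma$ we have $-K_\Sigma\equiv L+\Theta$. As $L$ is nef and big, $(K_\Sigma+L)\cdot L\geqslant-2$, so $L\cdot\Theta\leqslant2$. If $S$ were singular along $Z$, the conductor would give $L\cdot\Theta\geqslant2d=4$. So $S$ is smooth at the generic point of $Z$, and $Z^2=\Theta\cdot Z\geqslant0$ on $\Sigma$.

By \eqref{equation:star} and Lemma~\ref{lemma:AZ}, the class $L|_\Sigma-jZ$ is effective for some $j>2$. Intersecting with $Z$ gives $Z^2=\Theta\cdot Z=0$. By Lemma~\ref{lemma:ruled}(1), the surface $S$ is not invariant. So $B=\PP^1\times\PP^1$, and $A$ swaps its rulings.

The divisor $\Theta$ is vertical for the ruling of $\Sigma$, so $-K_\Sigma$ is positive on all sections. By Lemma~\ref{lemma:ruled}(2), we have $\Sigma\simeq\FF_1$. Since $L$ is positive on the negative section, $\Theta=0$, so $S\simeq\FF_1$. Thus the discriminant of $\pi$ is disjoint from one ruling through $\pi(Z)$, and by symmetry from both. So $\pi$ is a $\PP^1$-bundle over $\PP^1\times\PP^1$, and $X$ lies in Family \No 3.17, 3.25, 3.27, 3.28 or 3.31 \cite{MM81}. Only the first is divisorially stable. In that case $X$ is a divisor of degree $(1,1,1)$ in $B\times\PP^2$, and $Z$ maps isomorphically to a line in $\PP^2$. The pullback of $K_{\PP^2}$ is linearized and has degree $-3$ on $Z$, against parity.
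\end{proof}

\begin{lemma}
\label{lemma:plane}
The base $B$ is not $\PP^2$.
\end{lemma}

\begin{proof}
Suppose that $B=\PP^2$, and set $o=\pi(Z)$. Let $S$ be the preimage of an invariant smooth curve of degree $n\leqslant2$ through $o$. Then $S|_S\equiv n^2Z$. Lemma~\ref{lemma:ruled}(1) shows that, in the notation of \eqref{equation:inversion}, every effective $D\sim_\QQ L$ satisfies
\begin{equation}
\label{equation:plane}
0\leqslant j\leqslant2-n^2(t-1).
\end{equation}
As $A$ is abelian and fixes $o$, there is an invariant line through $o$. Applying \eqref{equation:plane} to it gives $\mult_Z(D)\leqslant t+j\leqslant3$, and $T(\pi^*\OO(1))\leqslant3$. By Lemma~\ref{lemma:parity}, every admissible divisor therefore has order at most $a+b$ along $\bF$.

The preimages of all lines through $o$, with at most one exception, have order $b$ along $\bF$. In $D_T$, replace those of order $b$ by an invariant combination of preimages of many general lines through $o$, with the same total coefficient. Call the result $D$. Then $\ord_\bF(D)=T>a+b$, so some surface $S\supset Z$ has coefficient $t>1$ in $D$. The sum of the surfaces in its orbit has even degree on $Z$, and $D\cdot Z=2$. Hence $S\cdot Z=0$, and $S$ is the preimage of a curve through $o$. The curves arising in this way have total degree at most $2$, and at most one of them is a line. So $S$ is unique, and it is the preimage of an invariant smooth curve of degree $n\leqslant2$.

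Set $e=\ord_\bF(S)$ and $g=a-e$. Since $T\geqslant\frac32a$, the inequalities \eqref{equation:inversion} and \eqref{equation:plane} give
\begin{equation}
\label{equation:eg}
\tfrac12(e-g)\leqslant(t-1)(e-n^2g).
\end{equation}
If $e<g$, then \eqref{equation:eg} gives $t\leqslant\frac32$. Replacing $(t-1)S$ in $D$ by preimages of general lines through $o$, as before, we get an admissible divisor. Its order along $\bF$ is at least
$$
\tfrac32a-\tfrac12(e-b)=a+\tfrac12(g+b)>a+b,
$$
because $g>e\geqslant b$. This is impossible, so $e\geqslant g$. If $n=2$, then $t\leqslant\frac32$ by \eqref{equation:plane}, and \eqref{equation:eg} fails. So $n=1$.

By \eqref{equation:plane}, we have $t+j\leqslant3$ on $\Delta_S$. The fibers of the projection of $\Delta_S$ to the $(t,j)$-plane have length at most $2$, since $S\cdot Z=Z^2=0$, and the fiber over the origin has length $2$. Lemma~\ref{lemma:convex} gives $\bar t+\bar j\leqslant2$. Equality would make $\Delta_S$ a prism over the triangle $t,j\geqslant0$, $t+j\leqslant3$, and then $S_X(S)=1$. So the inequality is strict, and Lemma~\ref{lemma:AZ} gives
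$$
S_X(\bF)\leqslant g(\bar t+\bar j)+(e-g)\bar t<2g+(e-g)=a,
$$
a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:point}
The base $B$ is not a point.
\end{lemma}

\begin{proof}
Otherwise every surface containing $Z$ has positive degree on $Z$: for exceptional surfaces this is Lemma~\ref{lemma:exceptional}, and the others are nef. The sum of the surfaces in its orbit then has degree at least $2$ by parity. So $D_T$ is admissible. By Corollary~\ref{corollary:degree} and Lemma~\ref{lemma:parity}, we have $m=\mult_Z(D_T)>3$ and $N_Z\simeq\OO^{\oplus2}$. The deformations of $Z$ make an analytic neighborhood $U$ of $Z$ into a $\PP^1$-bundle over a ball. In particular, every irreducible compact curve in $U$ is a fiber.

Let $\mathcal{H}$ be the component of the Hilbert scheme through $[Z]$. We claim that each point $z\in Z$ lies on a second member of $\mathcal{H}$. The map from the universal family to $X$ is a local isomorphism along the fiber over $[Z]$. If $z$ had no other preimage, this map would be birational, and hence an isomorphism over $U$ by Zariski's main theorem. An irreducible curve in $\mathcal{H}$ through $[Z]$ would then sweep out a surface that contains $Z$ and misses a general fiber of $U$. Such a surface has degree $0$ on $Z$, which is impossible.

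It follows that some surface $S\supset Z$ is swept out by irreducible rational curves $C$ that meet $Z$ and satisfy $L\cdot C\leqslant2$. Let $\widetilde S$ be the minimal resolution of the normalization of the strict transform $S_Y\subset Y$. Regard a general $C$ as a nef curve on $\widetilde S$, and set $n=E\cdot C\geqslant1$. The strict transform of $D_T$ has degree $L\cdot C-mn<0$ on $C$, and it contains $S_Y$ with coefficient at most $1$. Therefore $S_Y\cdot C\leqslant L\cdot C-mn$, and
$$
K_{\widetilde S}\cdot C\leqslant(K_Y+S_Y)\cdot C\leqslant(1-m)n<-2n.
$$
Set $r=-K_{\widetilde S}\cdot C\geqslant2n+1$. Then $C^2\geqslant r-2>0$, so $\widetilde S$ is rational. Riemann--Roch gives $h^0(\widetilde S,C)\geqslant r\geqslant n+2$.

Let $\widetilde Z$ be a component of $E|_{\widetilde S}$ that dominates $Z$. Since $\widetilde Z\cdot C\leqslant n$, some $C_0\in|C|$ contains $\widetilde Z$. The divisor $C_0$ is connected and $L\cdot C_0\leqslant2$, so its image in $X$ is $Z$. Take a general member, close to $C_0$, of the pencil spanned by $C$ and $C_0$. Its image is an irreducible curve in $U$ that meets $Z$ and differs from $Z$. This is a contradiction.
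\end{proof}

Lemmas~\ref{lemma:fibration}, \ref{lemma:plane} and~\ref{lemma:point} exclude every case of Lemma~\ref{lemma:base}. This proves Theorem~\ref{theorem:uniform}.

\section{Examples of smooth Fano 3-folds not satisfying Condition~$\mathbf{(A)}$}
\label{section:examples}

To complete the proof of the Main Theorem, we give an action without fixed points in each of its eight cases, following \cite[\S 5]{ACKM2}. Let $K\simeq(\mathbb{Z}/2\mathbb{Z})^2$ be the subgroup of $\mathrm{PGL}_2(\mathbb{C})$ generated by $z\mapsto-z$ and $z\mapsto1/z$. It fixes no point of $\PP^1$.

\begin{example}
In cases (1) and (2), let $K$ act on the factor $\PP^1$. For cases (4) and (5), let $K$ act diagonally on $\PP^1\times\PP^1$, and let $C$ be the diagonal. The action lifts to $\PP(\OO\oplus\OO(C))$, which is case (4). It also lifts to the blowup of $\PP^1\times(\PP^1\times\PP^1)$ along $\{0\}\times C$, with trivial action on the first factor, which is case (5).
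\end{example}

\begin{example}
Let $K$ act on $\PP^3=\PP(\mathbb{C}^2\otimes\mathbb{C}^2)$ through the first factor. It has no fixed points. It preserves the disjoint lines $\PP(\mathbb{C}^2\otimes w)$, and it has an orbit of length $2$ on each of them. So the action lifts to the blowups in cases (6), (7) and (8).
\end{example}

\begin{example}
The group $(\mathbb{Z}/2\mathbb{Z})^4$ of sign changes fixes no point of the quadric $\{x_1^2+\cdots+x_5^2=0\}\subset\PP^4$. It preserves the smooth quartic elliptic curve cut out by $x_5=x_1^2+2x_2^2+3x_3^2+4x_4^2=0$. Blowing up this curve gives case (3).
\end{example}

\end{document}
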